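# The exact expansion constant and sharp spectral gap of a random regular graph after random vertex deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete each vertex of a random $d$-regular graph independently with probability $p$. Greenhill, Holt and Wormald showed that for $p\le n^{-\Omega(1)}$ the giant component expands at some positive rate. We identify the rate for every $p$ in the supercritical phase, down to the critical window. Unless the original graph is itself the bottleneck, the rate is, with high probability, exactly the reciprocal of the largest number of vertices hanging from one vertex of the 2-core, and we determine that number. For $p=n^{-o(1)}$ we also determine the spectral gap, including its leading constant.

## 1. Introduction

Fix $d\ge3$. Let $G$ be a uniformly random $d$-regular graph on $n$ vertices. Delete each vertex independently with probability $p=p(n)>0$. Write $R$ for the deleted set, $\widehat G=G-R$, and $\Gamma$ for the largest component of $\widehat G$. Put
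$$b=d-1,\qquad q=1-p,\qquad \varepsilon=bq-1,\qquad N=\varepsilon^3n,\qquad \Lambda=\log N.$$
The supercritical phase is the range $N\to\infty$, and we assume this throughout.

The expansion constant of a graph $F$ is
$$h(F)=\min_{1\le |S|\le v(F)/2}\frac{|\partial_FS|}{|S|},$$
where $\partial_FS$ is the set of neighbours of $S$ outside $S$. It is the largest $\beta$ for which $F$ is a $\beta$-expander in the sense of [GHW]. Let $\lambda_2(F)$ be the second smallest eigenvalue of the combinatorial Laplacian, and $\operatorname{gap}(F)$ the spectral gap of simple random walk.

### Previous results

Greenhill, Holt and Wormald [GHW] proved that if $p=n^{-\alpha}$ with $\alpha$ bounded away from zero, then asymptotically almost surely (a.a.s.) $h(\Gamma)\ge\beta$ for an unspecified constant $\beta>0$. Ben-Shimon and Krivelevich [BK] extended this to all bounded-degree expanders. For fixed small $\alpha$ their proof gives $\beta$ of order $\alpha$, with a constant that is not sharp.

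For larger $p$, the known results on expansion and mixing give orders of magnitude.

- The Erdős–Rényi giant has mixing time of order $\log^2n$ in the strictly supercritical case [FR, BKW], and of order $\varepsilon^{-3}\log^2(\varepsilon^3n)$ near criticality [DLP].
- Addario-Berry, Reed and Yap [ARY] treat general degree sequences. Their results bound the mixing time of $\Gamma$ by $O(\log^2n)$ for constant $p$.
- Expansion bounds for large sets after bond percolation on expanders appear in [DK, DKKM]. Component sizes under site percolation are studied in [DKM].
- For the related Lifshitz tail of the Erdős–Rényi Laplacian, the exponent $1/2$ is known [KKM, HMT].

To my knowledge, neither the value of $h(\Gamma)$ nor the leading constant of the spectral gap in the range of Theorem 2 was previously known.

### New results

Deleting the edges of the 2-core splits $\Gamma$ into trees called *bushes*. Each contains exactly one core vertex, its root. Let $M$ be the largest number of non-root vertices in a bush, and read $1/0$ as $\infty$.

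Define
$$J(u)=-\log u-(b-1)\log\frac{b-u}{b-1},\qquad I=J(bq)=\log\frac{(b-1)^{b-1}}{b^b\,q\,p^{b-1}}.$$
The function $J$ decreases from $\infty$ to $0$ on $(0,1]$. For $0\le\theta\le I$, let $\mu_\theta\in(0,1]$ solve $J(\mu_\theta)=I-\theta$, and set
$$\psi(\theta)=-\log\mu_\theta,\qquad \kappa=\int_0^I\sqrt{\frac{\psi(\theta)}{\theta}}\,d\theta. \tag{1}$$
We write $X\sim Y$ if $X/Y\to1$ in probability.

**Theorem 1 (expansion).** Suppose $\varepsilon^3n\to\infty$.

(a) For every fixed $\eta>0$, a.a.s.
$$\min\{h(G)-\eta,\,1/M\}\le h(\Gamma)\le\min\{h(G)+\eta,\,1/M\}.$$

(b) Let $p=n^{-\alpha}$ with $\alpha\in(0,1)$ fixed, and let $x=\frac{1-\alpha}{(d-2)\alpha}$. A.a.s. $M=\lfloor x\rfloor$ if $x\notin\mathbb Z$, and $M\in\{x-1,x\}$ if $x\in\mathbb Z$.

(c) If $p=n^{-o(1)}$, then a.a.s. $h(\Gamma)=1/M$ exactly, and $M\sim I^{-1}\log(\varepsilon^3n)$.

Since $h(G)$ is a.a.s. bounded away from zero, the best constant in the theorem of [GHW] is exactly $1/\lfloor x\rfloor$ for every sufficiently small fixed $\alpha$ with $x\notin\mathbb Z$. For larger $\alpha$ the answer can involve $h(G)$, which we do not evaluate.

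**Theorem 2 (spectral gap).** If $\varepsilon^3n\to\infty$ and $p=n^{-o(1)}$, then
$$\lambda_2(\Gamma)\sim2\operatorname{gap}(\Gamma)\sim\frac{\kappa^2}{\log^2(\varepsilon^3n)}.$$

Both theorems cover every constant $p<(d-2)/(d-1)$. At the two ends of the range they give the following asymptotics, where $\mathrm B$ is the beta function.

| Range | $h(\Gamma)$ | $\lambda_2(\Gamma)$ |
|---|---|---|
| $p=n^{-\alpha}\to0$, $\alpha\to0$ | $(d-2)\alpha$ | $\frac{\pi^2}{4}(d-2)^2\alpha^2$ |
| $\varepsilon\to0$ | $\frac{d-1}{2(d-2)}\frac{\varepsilon^2}{\Lambda}$ | $\mathrm B(\frac12,\frac54)^2\frac{d-1}{2(d-2)}\frac{\varepsilon^3}{\Lambda^2}$ |

The first row follows from $I-\theta\le\psi(\theta)\le I-\theta+1$. The second follows from $J(u)\sim\frac{b(1-u)^2}{2(b-1)}$ as $u\to1$, which gives $\psi(\theta)\sim\varepsilon\sqrt{1-\theta/I}$.

Section 3 sharpens the union bound over connected sets used in [BK]. Sections 4–6 view the giant as a decorated expander, following [GHW, BKW, DKLP]. The main new ingredient is a sharp large-deviation estimate for the lowest Dirichlet eigenvalue of a subcritical branching tree, uniform up to criticality.

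**Conventions.** By passing to subsequences, we assume that $p$ converges. Section 3 treats $p\to0$, and Sections 4–6 treat $\lim p>0$. Positive constants $c,C$ may depend on $d$, on $\lim p$ and on fixed auxiliary parameters. The constants in $O(\delta)$ and $O(\sqrt\delta)$ do not depend on $\delta$.

## 2. Two deterministic lemmas

Let $\mathcal E(f)=\sum_{xy\in E}(f(x)-f(y))^2$ and $\|f\|^2=\sum_xf(x)^2$. Then
$$1/\lambda_2=\max_f\min_c\|f-c\|^2/\mathcal E(f),$$
and $1/\operatorname{gap}$ is given by the same formula with vertices weighted by their degrees.

A multigraph on $v$ vertices has *edge expansion* $\gamma$ if at least $\gamma|S|$ edges leave every set $S$ with $|S|\le v/2$. If its degrees are at most $d$, Cheeger's inequality gives $\lambda_2\ge\gamma^2/(2d)$.

The first lemma is a form of the standard pruning argument for expanders.

**Lemma 1.** Fix $0<\delta\le\gamma/4$. Let $K$ have $v\to\infty$ vertices and edge expansion $\gamma$, and let $B$ be a set of $o(v)$ edges. There is a set $D$ of $o(v)$ vertices such that $K-B-D$ has edge expansion $\delta$, and at most $\delta|S|$ edges of $K-B$ leave each component $S$ of $(K-B)[D]$.

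*Proof.* Choose $D$ to maximise $\sigma(D)=\delta|D|-e_{K-B}(D,D^c)$ subject to $|D|\le2v/3$. Since $\sigma(D)\ge0$ and $e_K(D,D^c)\ge\gamma|D|/2$, we get $|D|\le4|B|/\gamma$. The function $\sigma$ is additive over the components of $(K-B)[D]$, so by maximality it is nonnegative on each. If $S\subseteq D^c$ and $|S|\le v/2$, then $\sigma(D\cup S)\le\sigma(D)$, which gives $e_{K-B}(S,D^c\setminus S)\ge\delta|S|$. ∎

**Lemma 2.** Let $\Gamma$ be connected, with degrees at most $d$.

(i) Suppose $\Gamma$ has a spanning forest with trees $T_v\ni v$, indexed by $v\in V_0$, such that:

- each $T_v$ has at most $m$ vertices and contains at most $\nu$ ends of non-forest edges;
- $\mathcal E_{T_v}(u)\ge\lambda\|u\|^2$ for every function $u$ on $T_v$ with $u(v)=0$;
- $\min_c\sum_{v\in V_0}(f(v)-c)^2\le A\,\mathcal E(f)$ for every function $f$ on $\Gamma$.

If $\lambda$, $mA\lambda$ and $\nu m\lambda$ are all $O(\delta)$, then $\lambda_2(\Gamma)$ and $2\operatorname{gap}(\Gamma)$ are at least $(1-O(\sqrt\delta))\lambda$.

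(ii) Suppose $u\ne0$ is supported on the non-root vertices of a bush of size $o(v(\Gamma))$, and $\mathcal E(u)\le\lambda\|u\|^2$ with $\lambda\to0$. Then $\lambda_2(\Gamma)$ and $2\operatorname{gap}(\Gamma)$ are at most $(1+o(1))\lambda$.

*Proof.* (i) Given $f$, let $g$ equal $f(v)$ on $T_v$, and let $u=f-g$. Then $\|u\|^2\le\mathcal E(f)/\lambda$, and $\|g-c\|^2\le mA\,\mathcal E(f)$ for some $c$. The triangle inequality gives the bound on $\lambda_2$.

On $T_v$ we have $\max u^2\le m\,\mathcal E_{T_v}(f)$. Summing separately over child ends of forest edges, parent ends of forest edges, and all other ends gives
$$\sum_x\deg(x)u(x)^2\le\|u\|^2+\big(\|u\|+\sqrt{\mathcal E(f)}\big)^2+\nu m\,\mathcal E(f)\le(2+O(\sqrt\delta))\,\mathcal E(f)/\lambda.$$
Also $\sum_x\deg(x)(g(x)-c)^2\le dmA\,\mathcal E(f)$. This gives the bound on the gap.

(ii) The same splitting gives
$$\sum_x\deg(x)u(x)^2\ge\|u\|^2+\big(\|u\|-\sqrt{\mathcal E(u)}\big)^2=(2-o(1))\|u\|^2.$$
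The support of $u$ is a vanishing fraction of $\Gamma$, so by Cauchy–Schwarz, centring $u$ changes either norm by a factor $1+o(1)$. ∎

## 3. The case $p\to0$

Write $p=n^{-\alpha}$, so that $1/\alpha=o(\log n)$. We condition on $G$ having the following standard a.a.s. properties.

- **(G1)** $h(G)\ge\gamma$ for a constant $\gamma>0$ [B]. For each $\eta>0$ there is $c>0$ such that $|\partial_GS|\ge(d-2-\eta)|S|$ whenever $|S|\le cn$ [HLW, §4.6].
- **(G2)** For a given sequence $\ell=o(\log n)$, every connected subgraph on at most $\ell$ vertices has at most one cycle. Moreover, at most $n^{o(1)}$ vertices lie within distance $\ell$ of a cycle of length at most $\ell$.

Property (G2) follows from first moments. On $j$ vertices, the expected number of cycles is at most $C^j$, and the expected number of connected subgraphs with $j+1$ edges is at most $C^j/n$.

Fix $0<\delta\le\min\{\gamma/4,1/10\}$. A.a.s. $|R|=o(n)$. Apply Lemma 1 to $G$, with $B$ the set of edges meeting $R$, and put $V_0=V(G)\setminus D$. The set $V_0$ is connected in $\widehat G$, so $\Gamma$ has $n-o(n)$ vertices and $dn/2-o(n)$ edges. Its 2-core has the same value of $e-v$ and has degrees at most $d$, so it also has $n-o(n)$ vertices. In particular, $M=o(n)$ and $h(\Gamma)\le1/M$.

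### 3.1 Basic estimates

Let $V'$ be a set of at most $n^\tau$ vertices, determined by $G$. A.a.s. every connected set $U$ of $G$ that meets $V'$ satisfies
$$|U\cap R|<\frac\tau\alpha+\frac{\delta|U|}{d+1}. \tag{2}$$
Indeed, a vertex lies in at most $(ed)^j$ connected $j$-sets, and each has $2^j$ subsets. So the failure probability is at most $\sum_{j\ge1}(2ed\,p^{\delta/(d+1)})^j=o(1)$.

Call $S\subseteq V(\widehat G)$ *linked* if $1\le|S|\le n/2$ and $S\cup\partial_{\widehat G}S$ is connected in $\widehat G$. Any set of size at most $n/2$ splits into linked sets whose boundaries partition its boundary. Hence linked sets suffice for lower bounds on $h(\Gamma)$.

For a linked set $S$, write $s=|S|$, $k=|\partial_{\widehat G}S|$ and $U=S\cup\partial_GS$. Then $U$ is connected, $|U|\le(d+1)s$, and $k=|\partial_GS|-|U\cap R|$. Put $s_0=(1+1/\alpha)/\delta=o(\log n)$. By (2) with $\tau=1$,
$$s>s_0\quad\Longrightarrow\quad k\ge(h(G)-2\delta)s\ge\gamma s/2>\max\{1,\delta s\}. \tag{3}$$
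The non-root vertices of a bush form a linked set with $k=1$, so $M\le s_0$.

If $s\le s_0$, then $G[U]$ has at most one cycle. Since $ds-e(G[S])\le e(G[U])$,
$$|\partial_GS|\ge(d-2)s,\qquad\text{and}\qquad|\partial_GS|\ge(d-2)s+2\ \text{ if $G[U]$ is a tree}. \tag{4}$$
Consequently,
$$s\le s_0\quad\Longrightarrow\quad(d-2-\delta)s\le k+1/\alpha. \tag{5}$$
Moreover,
$$S\subseteq V(\Gamma),\quad k=1,\quad G[U]\text{ a tree}\quad\Longrightarrow\quad s\le M, \tag{6}$$
because such an $S$ consists of non-root vertices of a single bush.

We next find pendant paths. Let $1\le j\le s_0$ and $\ell=2\lceil s_0\rceil$. By (G2), $G$ has at least $n/(2d^{2\ell+3})$ disjoint balls of radius $\ell+1$ that induce trees. In each, choose an $\ell$-vertex path starting at the centre. With probability $q^\ell p^{(d-2)j+1}$, independently for each ball, the path is retained and all other neighbours of its last $j$ vertices are deleted. By (3), a component with more than $s_0$ vertices must be $\Gamma$. Therefore
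$$n(q/d^2)^\ell p^{(d-2)j+1}\to\infty\quad\Longrightarrow\quad\text{a.a.s. $\Gamma$ has a pendant $j$-vertex path, so }M\ge j. \tag{7}$$

Passing to a subsequence, either $\alpha\to0$ or $\alpha$ is bounded away from zero.

### 3.2 The subcase $\alpha\to0$

Here $\Lambda\sim\log n$ and $I\sim(d-2)\alpha\log n$. Use (7) with $j=\lfloor(1-\delta)/((d-2)\alpha)\rfloor$, and (5) with $k=1$. Since $\delta$ is arbitrary,
$$M\sim\frac1{(d-2)\alpha}\sim\frac\Lambda I.$$

Every linked $S\subseteq V(\Gamma)$ satisfies $s\le kM$:

- If $s>s_0$, use (3).
- If $s\le s_0$ and $k\ge2$, then (5) gives $s\le1.2(k+M)\le kM$.
- If $k=1$ and $G[U]$ is a tree, use (6).
- If $k=1$, $s\le s_0$ and $G[U]$ has a cycle, apply (2) to the $n^{o(1)}$ vertices on short cycles. With (4) this gives $s=o(1/\alpha)=o(M)$.

Thus $h(\Gamma)=1/M\to0$, which proves Theorem 1(a),(c) in this subcase.

A path with $s$ free vertices, attached to a vertex where functions vanish, has lowest eigenvalue $\omega_s=4\sin^2\frac\pi{4s+2}$. So (7) and Lemma 2(ii) give the upper bounds in Theorem 2, since $\kappa\sim\pi I/2$.

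For the lower bounds, note that on any connected graph with $s+1$ vertices, a function $u$ vanishing at one vertex satisfies $\mathcal E(u)\ge\omega_s\|u\|^2$. To see this, sort the values of $|u|$ as $0=u_0\le\dots\le u_s$. Every cut in this ordering is crossed by an edge, so $\mathcal E(u)\ge\sum_i(u_i-u_{i-1})^2$.

By Lemma 1, at most $\delta|S|$ edges leave each component $S$ of $\Gamma-V_0$. By (3) and (5), $|S|\le s_1:=1/((d-2-2\delta)\alpha)$, and $S$ has at most one cycle. Attach a spanning tree of each such $S$ to $V_0$ by one edge. The resulting forest satisfies Lemma 2(i) with
$$\lambda=\omega_{s_1},\qquad m=1+ds_1,\qquad\nu=d+d(\delta s_1+2),\qquad A=2d/\delta^2.$$
Here $mA\lambda\to0$ and $\nu m\lambda=O(\delta)$. Letting $\delta\to0$ proves Theorem 2 in this subcase.

### 3.3 The subcase where $\alpha$ is bounded away from zero

Now $s_0=O(1)$. Pass to a subsequence on which $np^t$ converges in $[0,\infty]$ for every integer $t\ge0$. Let $t_*$ be the largest $t$ with a nonzero limit. By first moments and (G2), a.a.s. every connected set of at most $(d+1)s_0$ vertices contains at most $t_*$ deleted vertices, and contains none if it spans a cycle. By (7), $M\ge\lfloor(t_*-2)/(d-2)\rfloor$.

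Let $S\subseteq V(\Gamma)$ be linked, with $s\le s_0$. If $G[U]$ has a cycle, then $k\ge s$ by (4). If $G[U]$ is a tree and $k=1$, then $s\le M$. If it is a tree and $k\ge2$, then (4) gives
$$s\le\left\lfloor\frac{t_*-2+k}{d-2}\right\rfloor\le M+\left\lceil\frac k{d-2}\right\rceil\le\begin{cases}k\max\{M,1\},&d\ge4,\\ k\max\{M,3/2\},&d=3.\end{cases}$$
Trivially $h(G)\le1+o(1)$. For $d=3$ we have $h(G)\le1/3+o(1)$, because cubic graphs have bisection width at most $n/6+o(n)$ [MP]. Together with (3), this gives $h(\Gamma)\ge\min\{h(G)-2\delta,1/M\}$.

For the remaining upper bound, take a set attaining $h(G)$. If it has at most $cn$ vertices, for a suitable $c=c(\eta)$, then (G1) gives $h(G)\ge1-\eta/2$, while $h(\Gamma)\le1+o(1)$. Otherwise, discarding $o(n)$ of its vertices makes it admissible for $h(\Gamma)$, so $h(\Gamma)\le h(G)+o(1)$. This proves (a).

If $\alpha$ is fixed, then $t_*=\lfloor1/\alpha\rfloor$. Suppose $M\ge1$, and let $S$ be the non-root vertices of a largest bush. It contains a leaf, so $U$ meets $R$ and $G[U]$ is a tree. By (4), $(d-2)M+1\le1/\alpha$, that is, $M\le x$. By (7), $M\ge j$ for every integer $j<x$. This proves (b).

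The same argument with $k=0$ shows that all other components are trees with at most $(t_*-2)/(d-2)$ vertices.

## 4. The structure of the giant when $\lim p>0$

From now on, generate $G$ by uniformly pairing $dn$ half-edges. The result is simple with probability bounded away from zero, so a.a.s. statements transfer to the uniform model.

### 4.1 Branches, links and decorations

Let $\mu\in(0,1)$ be a parameter bounded away from zero. For the rest of the paper, compute $\mu_\theta,\psi,\kappa$ as in (1) from $I=J(\mu)$, so that $\mu_0=\mu$. Lemma 5 will show that, for our choice of $\mu$, this changes $I$ and $\kappa$ only by factors $1+o(1)$. Uniformly in $\theta$,
$$1-\mu_\theta\asymp\psi(\theta)\asymp\sqrt{I-\theta},\qquad\kappa\asymp I^{3/4}. \tag{8}$$

A *branch* is a finite subtree of the rooted $b$-ary tree that is empty or contains the root. Its *height* is its number of levels. Let $\mathbb P_\theta$ be the law of the root cluster in site percolation with parameter $a_\theta=\mu_\theta/b$. Then
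$$\mathbb P_\theta(t)=(1-a_\theta)z_\theta^{|t|},\qquad z_\theta=a_\theta(1-a_\theta)^{b-1}=z_0e^\theta.$$
A *link* $l$ is a vertex carrying $b-1$ independent branches. Let $\xi$ be its total number of vertices. The preceding formula gives
$$e^{\theta|t|}\mathbb P_0(t)\le2\,\mathbb P_\theta(t),\qquad\mu\,e^{\theta\xi}\,\mathbb P_0(l)=\mu_\theta\,\mathbb P_\theta(l). \tag{9}$$
There are $\frac1{bk+1}\binom{bk+1}k$ branches of size $k$, so Stirling's formula gives
$$\mathbb P_\theta(|t|=k)\asymp(k+1)^{-3/2}e^{-(I-\theta)k}. \tag{10}$$
For $\theta<I$ we have
$$\mathbb E_\theta\xi=\frac{1-a_\theta}{1-\mu_\theta}\asymp\frac1{\psi(\theta)},\qquad\mathbb E_\theta\xi^2=O(\psi(\theta)^{-3}). \tag{11}$$

Let $K$ be a multigraph with degrees in $[3,d]$ and a fixed orientation. Under the *product law*, its vertices and edges receive independent *decorations*, with all branches distributed as $\mathbb P_0$:

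- the decoration of a vertex of degree $j$ is that vertex together with $d-j$ branches;
- the decoration of an edge is a sequence of $L$ links subdividing it, where $\mathbb P(L=j)=(1-\mu)\mu^j$ for $j\ge0$.

The *size* $Y$ of a decoration is its number of vertices. For an edge, (9) gives $\mathbb Ee^{\theta Y}=(1-\mu)/(1-\mu_\theta)$. By (8) and (9), for either kind of decoration and any fixed $\eta\in(0,1)$,
$$\mathbb Ee^{(1-\eta)IY}\le C_\eta. \tag{12}$$

### 4.2 Comparison with the product law

Let $\mathcal C$ be the union of the components of $\widehat G$ that have more edges than vertices, and let $W=v(\mathcal C)$. Its *kernel* $K$ is obtained from its 2-core by suppressing vertices of degree two.

**Lemma 3.** Given $R$, $V(\mathcal C)$ and the set of half-edges of $K$, the pairing that forms $K$ is uniform. Given also $K$, the decorations have the product law, for any $\mu$, conditioned on total size $W$.

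*Proof.* Given $R$, the probability of a particular partial pairing of the retained half-edges depends only on its number of pairs. The part $\mathcal C$ has $W+e(K)-v(K)$ pairs. So all its possible realisations are equally likely.

Each non-kernel vertex has an entering half-edge, determined by the orientation of $K$ or by the direction away from the core. Its other $b$ half-edges are ordered. For each link, also record which of these continues the subdivided edge. Every family of decorations with these records corresponds to exactly $(W-v(K))!\,d^{W-v(K)}$ realisations. The number of such families depends only on $W$ and the degrees of $K$, which proves the first claim.

Under the product law with uniform records, a branch has weight proportional to $z_0^{|t|}$, and a link has weight $(\mu/b)\mathbb P_0(l)=z_0^\xi$. So all families of total size $W$ have the same weight. ∎

When $W>v(K)$, choose $\mu=\mu(K,W)$ so that the expected total size under the product law is exactly $W$. This expectation increases continuously from $v(K)$ to $\infty$, so $\mu$ is unique.

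**Lemma 4.** Suppose $e(K)\to\infty$ and $\mu$ is bounded away from zero. Consider an event determined by a family of decorations that omits at least half of the edge decorations. Its probability conditional on total size $W$ is at most $C$ times its probability under the product law.

*Proof.* Let $S$ be the total size and $S'$ the total size of the omitted decorations. It suffices to prove $\sup_j\mathbb P(S'=j)\le C\,\mathbb P(S=W)$.

For $0<|x|\le\pi$, put $s=|x|/I$ and $\zeta(x)=\mathbb Ee^{ix\xi}$. By (10), $\mathbb P(\xi=k)\ge ck^{-3/2}e^{-Ik}$. Summing $\mathbb P(\xi=k)(1-\cos kx)$ over $k\le\max\{1,\min(1/I,1/|x|)\}$ gives
$$1-\operatorname{Re}\zeta(x)\ge c\sqrt I\,\min\{s^2,\sqrt s\}.$$
The size of an edge decoration has characteristic function $(1-\mu)/(1-\mu\zeta)$, and $1-\mu\asymp\sqrt I$. Hence the characteristic functions of $S$ and $S'$ have modulus at most
$$\big(1+c\min\{s^2,\sqrt s\}\big)^{-e(K)/2}. \tag{13}$$
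Fourier inversion gives $\sup_j\mathbb P(S'=j)=O(I/\sqrt{e(K)})$.

By (12), the variables $IY$ have bounded third moments. For an edge, $\operatorname{Var}Y\ge(\mathbb E\xi)^2\operatorname{Var}L\ge c/I^2$. Thus $\sigma^2:=\operatorname{Var}S\asymp e(K)/I^2$, and $(S-W)/\sigma$ is asymptotically standard normal by Lyapunov's theorem. The bound (13) is at most $e^{-c\sigma^2x^2}$ for $s\le1$, and its integral over $s\ge1$ is exponentially small in $e(K)$. Fourier inversion and dominated convergence give $\mathbb P(S=W)\sim1/(\sigma\sqrt{2\pi})$. ∎

**Lemma 5.** Let $\mu_*<1$ solve $J(\mu_*)=J(bq)$. A.a.s. $\mathcal C=\Gamma$, the kernel has edge expansion $\gamma$ for a constant $\gamma\in(0,1]$, and
$$e(K)\asymp N,\qquad W\asymp N/\varepsilon^2,\qquad1-\mu\sim1-\mu_*.$$
For each fixed $j$, a.a.s. $K$ has at most $\Lambda$ cycles of length at most $j$.

*Proof.* Given its degrees, $\widehat G$ is a configuration multigraph [GHW, Lemma 2]. It has $nq\,\mathbb P(\mathrm{Bin}(d,q)=j)+O_{\mathbb P}(\sqrt n)$ vertices of degree $j$. Put $r=e(\Gamma)-v(\Gamma)$. The results quoted in the two cases below give $r\asymp N$ and $v(\Gamma)\asymp N/\varepsilon^2$.

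In particular, $v(K)\to\infty$. A configuration multigraph with degrees in $[3,d]$ a.a.s. has edge expansion bounded away from zero [BKW, Lemma 5.3]. It also has $O(1)$ cycles of each fixed length in expectation. By Lemma 3, both facts apply to $K$. So $K$ is connected, $\mathcal C=\Gamma$, and $r\le e(K)\le3r$. It remains to identify $\mu$.

*Case $\lim\varepsilon>0$.* Let $\rho<1$ solve $\rho=p+q\rho^b$, and let $Z$ have law $\mathrm{Bin}(d,1-\rho)$. Then $\mu_*=bq\rho^{b-1}$. The giant component theorem [JL, Theorem 2.3] gives
$$W\sim nq(1-\rho^d),\qquad e(\Gamma)\sim\tfrac12ndq^2(1-\rho^{2b}).$$
It follows that $2r\sim nq\,\mathbb E(Z-2)_+$.

The core degree of a retained vertex is at most the number of its half-edges that start a non-backtracking walk of length $\ell$ in $\widehat G$. By local convergence, the empirical law of this upper bound tends to that of $Z$ as $n\to\infty$ and then $\ell\to\infty$. But the sum of $(\text{core degree}-2)_+$ equals $2r$, which matches the upper bound. Hence $K$ has $nq\,\mathbb P(Z=j)+o(n)$ vertices of each degree $j\ge3$, and $e(K)\sim\frac12nd(1-\rho)^2(1-\mu_*)$.

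At parameter $\mu_*$, the expected number of links is therefore $nq\,\mathbb P(Z=2)+o(n)$. The expected number of branches is $nd\rho(1-\rho)(1-\mu_*)+o(n)$. Each has mean size $q\rho^{b-1}/(1-\mu_*)$, so together they contribute $nq\,\mathbb P(Z=1)+o(n)$. The expected total size is thus $nq\,\mathbb P(Z\ge1)+o(n)\sim W$. The limit of the expected total size divided by $n$ is strictly increasing in the parameter, so $\mu-\mu_*\to0$.

*Case $\varepsilon\to0$.* Riordan [R, Theorem 1.1] treats configuration multigraphs on $n'$ vertices with bounded degrees, a positive fraction of which lie outside $\{0,2\}$. Let $f_i$ be the factorial moments of the degrees, and suppose $\varepsilon'=f_2/f_1-1\to0$ with $\varepsilon'^3n'\to\infty$. The largest component then has
$$v\sim\frac{2f_1^2}{f_3}\varepsilon'n',\qquad e-v\sim\frac{2f_1^3}{3f_3^2}\varepsilon'^3n'.$$
Here $\varepsilon'\sim\varepsilon$ and $f_3/f_1\to(b-1)/b$, so
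$$W\sim3r\,\frac{b-1}{b\,\varepsilon^2}. \tag{14}$$
An edge decoration has mean size $\mu(1-\mu/b)/(1-\mu)^2$, and a vertex decoration has mean size $O(1/(1-\mu))$. Therefore $1-\mu\asymp\varepsilon$. To obtain $1-\mu\sim\varepsilon\sim1-\mu_*$ from (14), it suffices to show that $e(K)\sim3r$.

Let $n_2$ and $n_{\ge4}$ count the vertices of $\widehat G$ with core degree two and at least four. Lemma 4, applied to half of the edges, shows that a.a.s. $n_2\ge cN/\varepsilon$.

Take a core half-edge at a vertex of core degree at least four, and a non-core half-edge at a vertex of core degree two. Exchange their roles in the pairing. For two fixed half-edges, this is a measure-preserving involution. It moves one end of a core edge, preserves $e-v$ for the core, and leaves both vertices with core degree at least three.

Let $\mathcal A$ be the a.a.s. event that the core has $e-v\le CN$. On $\mathcal A$, at most $2CN$ vertices have core degree at least three. Summing over pairs of half-edges gives
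$$\mathbb E[n_2\,n_{\ge4};\mathcal A]\le(2CdN)^2.$$
So a.a.s. $n_{\ge4}=o(N)$, and $e(K)\sim3r$. ∎

### 4.3 Typical decorations

We now condition on a sequence $(K,W)$ satisfying Lemma 5. Then $1-\mu\asymp\varepsilon$, $I\asymp\varepsilon^2$ and $\kappa^2\asymp\varepsilon^3$.

Under the product law, $\lfloor e(K)/2\rfloor$ given edges a.a.s. carry at least $cN/\varepsilon$ independent branches. So Lemma 4 gives:
$$\text{if }\mathbb P_0(\mathcal T)\gg\varepsilon/N,\text{ then a.a.s. some branch of }\Gamma\text{ belongs to the set }\mathcal T. \tag{15}$$
The *mass* of a subgraph of $K$ is the total size of the decorations of its vertices and edges.

**Lemma 6.** Fix $\eta\in(0,1)$ and $i_0$. Let $H=2\lceil C_0\Lambda/\varepsilon\rceil$, with $C_0$ a large constant. A.a.s.:

(a) every connected subgraph of $K$ with $1\le i\le e(K)/2$ edges has mass at most $((1+\eta)\Lambda+C_\eta i)/I$;

(b) every connected subgraph with at most $i_0$ edges that contains a cycle has mass at most $\sqrt\Lambda/I$;

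(c) any $O(N/\Lambda)$ decorations have total size $o(W)$;

(d) every branch has height at most $H$;

(e) $M\sim\Lambda/I$.

*Proof.* We use Lemma 4 for each subgraph or decoration separately.

(a) There are at most $NC^i$ such subgraphs. Apply Markov's inequality with (12), using $\eta/3$ in place of $\eta$. Since $(1-\eta/3)(1+\eta)>1$, the union bound is $o(1)$ when $C_\eta$ is large.

(b) There are $O(\Lambda)$ such subgraphs. Each fails with probability $O(e^{-\sqrt\Lambda/2})$.

(c) By (12), the decorations larger than $\sqrt\Lambda/I$ have expected total size $o(N/I)$. Any $O(N/\Lambda)$ others have total size $o(N/I)$, and $N/I\asymp W$.

(d) Level $j+1$ of a branch has at most $\mu^j$ vertices in expectation. By Kolmogorov's estimate for the critical process, each has a descendant tree of height more than $j$ with probability $O(1/j)$. Taking $j=H/2$, the height exceeds $H$ with probability $O(\varepsilon N^{-2})$. The expected number of branches is $O(N/\varepsilon)$.

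(e) The upper bound follows from (a). By (10),
$$\mathbb P_0\big(|t|\ge(1-\eta)\Lambda/I\big)\ge c\,\varepsilon\Lambda^{-3/2}N^{-1+\eta}.$$
Now apply (15). ∎

## 5. Exact expansion when $\lim p>0$

Since $M=o(W)$, we have $h(\Gamma)\le1/M$. We prove the reverse inequality. With Lemma 6(e), this completes Theorem 1, because $1/M\to0$.

Suppose that $|S|\le W/2$ and $|\partial_\Gamma S|<|S|/M$. Let $Z$ be the set of roots of the bushes that meet $\partial_\Gamma S$. Then $|Z|\le|\partial_\Gamma S|=O(N/\Lambda)$.

Mark each edge of $K$ whose subdivided path, including its endpoints, meets $Z$. At most $d|Z|$ edges are marked. By expansion, deleting them leaves a component $K_0$ that contains all but a set $D$ of at most $d|Z|/\gamma$ vertices. Let $Q$ be the component of $\Gamma-Z$ containing $V(K_0)$. It contains all decorations of $K_0$, so $|Q|=W-o(W)$ by Lemma 6(c).

Consider the subgraph of $K$ formed by the edges not in $K_0$, together with their endpoints. Let $F$ be one of its components, and let $j$ be the number of points of $Z$ on the subdivision of $F$. Since $K$ is connected, $F$ contains a marked edge, so $j\ge1$. Every edge leaving $D\cap V(F)$ is a marked edge of $F$. Hence $|D\cap V(F)|\le dj/\gamma$, and $F$ has $O(j)$ edges.

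We claim that at most $j(M+1)$ vertices in the decorations of $F$ lie outside $Q$.

- If $j\ge2$, Lemma 6(a),(e) bound the mass of $F$ by $(1.1\Lambda+Cj)/I\le jM$.
- If $j=1$ and $F$ contains a cycle, its mass is $o(M)$ by Lemma 6(b).
- If $j=1$ and $F$ is a tree, all its leaves lie in $K_0$, because vertices of $D$ have degree at least three in $F$. Let $z$ be its point of $Z$. Every other vertex of the subdivided tree can reach a leaf while avoiding $z$. So only the bush of $z$ lies outside $Q$.

Summing over $F$ gives $W-|Q|\le|Z|(M+1)$.

The set $Q$ avoids the bushes rooted in $Z$, so it avoids $\partial_\Gamma S$. It is connected and larger than $S$, so it also avoids $S$. Therefore
$$|S|+|\partial_\Gamma S|\le W-|Q|\le|\partial_\Gamma S|(M+1),$$
a contradiction. This completes the proof of Theorem 1. ∎

## 6. The spectral gap when $\lim p>0$

Fix $\beta>0$ and put
$$\lambda=(\beta\kappa/\Lambda)^2\asymp\varepsilon^3/\Lambda^2.$$
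Let $\varphi(y)=y/(1-y)$ for $0\le y<1$, and $\varphi(y)=\infty$ for $y\ge1$. For a rooted tree $t$ whose root has child subtrees $t_i$, define
$$X(\varnothing)=0,\qquad X(t)=\varphi\Big(\lambda+\sum_iX(t_i)\Big).$$
Join the root to an extra vertex at which functions vanish. Gaussian elimination of the form $\mathcal E(u)-\lambda\|u\|^2$, starting at the leaves, has pivots $1-\lambda-\sum_iX(t_i)$. Thus
$$X(t)<\infty\iff\mathcal E(u)>\lambda\|u\|^2\text{ for all }u\ne0. \tag{16}$$
Passing up through a link with branches $t_1,\dots,t_{b-1}$ transforms a value $x$ into
$$\varphi(x+w),\qquad w=\lambda+\sum_iX(t_i)\ge\lambda\xi.$$

For $y\ge0$, let $\Theta(y)\in(0,I]$ be the unique solution of
$$\Theta\,y^2=\lambda\,\psi(\Theta).$$
This function is decreasing. Computing the area under its graph along the other axis gives
$$\frac1\lambda\int_0^\infty\Theta(y)\,dy=\frac\kappa{\sqrt\lambda}=\frac\Lambda\beta,\qquad\text{and}\qquad\Theta(y)\le\frac{\lambda\psi(0)}{y^2}. \tag{17}$$

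### 6.1 A branch with a small eigenvalue exists

**Lemma 7.** If $\beta>1$, then $\mathbb P_0(X=\infty)\gg\varepsilon/N$.

With (15), (16) and Lemma 2(ii), this gives the upper bounds in Theorem 2 on letting $\beta\downarrow1$.

*Proof.* We use a change of measure along a spine, in the spirit of [LPP]. Fix a small $\delta>0$, and put
$$k=\lceil\delta^{-2}\rceil,\qquad\Delta=\delta\varepsilon/\Lambda,\qquad y_j=j\Delta.$$
Set $\theta_0=\theta_k=0$, and $\theta_j=\Theta(y_j)$ for $0<j<k$. For $0<j<k$ we have $\psi(\theta_j)/\theta_j=y_j^2/\lambda\ge c/\varepsilon$. Considering $\theta_j\le I/2$ and $\theta_j>I/2$ separately shows that $\psi(\theta_j)\asymp\varepsilon$ for all $j$. So $\bar\xi_j:=\mathbb E_{\theta_j}\xi\asymp1/\varepsilon$. Define
$$\ell_j=\left\lceil\frac{(1+\delta)\Delta}{\lambda\bar\xi_j+y_j^2}\right\rceil\quad(0\le j<k),\qquad\ell_k=\lceil1/y_k\rceil,\qquad\ell=\sum_{j=0}^k\ell_j.$$
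Each $\ell_j$ has order $\Lambda/\varepsilon$.

A *slot* of a branch is a missing child of a vertex in level $\ell$, where the root is in level one. Let $Z$ be the number of slots. A branch with a marked slot consists of a spine of $\ell$ links and one of $b^\ell$ choices of positions. Split the spine, from the bottom up, into blocks of lengths $\ell_0,\dots,\ell_k$. Let $\Xi_j$ be the total size of the links in block $j$. Call the spine *good* if
$$|\Xi_j-\ell_j\bar\xi_j|\le\tfrac\delta2\,\ell_j\bar\xi_j\qquad\text{for all }j.$$

A good spine forces $X=\infty$. Indeed, each link increases the current value $x$ by at least $\lambda\xi+x^2$. If block $j<k$ is entered with value at least $y_j$, its total increase is at least $\lambda\Xi_j+\ell_jy_j^2\ge\Delta$. So the last block is entered with value at least $y_k$. While the value remains finite, each further link decreases its reciprocal by at least one. It therefore becomes infinite within $\ell_k$ steps.

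Let $\widetilde{\mathbb P}$ make the links independent, with law $\mathbb P_{\theta_j}$ in block $j$. Sum over branches with a marked slot and a good spine, giving each the weight $1/Z$. By (9),
$$\mathbb P_0(X=\infty)\ge(1-a_0)\,\widetilde{\mathbb E}\left[\frac{\mathbf1_{\rm good}}Z\exp\Big(-\sum_j\big(\ell_j\psi(\theta_j)+\theta_j\Xi_j\big)\Big)\right]. \tag{18}$$
By (11) and Chebyshev's inequality, the spine is good with $\widetilde{\mathbb P}$-probability $1-O(1/\Lambda)$. Also
$$\widetilde{\mathbb E}Z\le C\sum_{i\ge0}\big(\max_j\mu_{\theta_j}\big)^i=O(1/\varepsilon).$$
So with probability at least $1/2$, the spine is good and $Z\le C/\varepsilon$.

On a good spine, blocks $0$ and $k$ contribute $(\ell_0+\ell_k)\psi(0)=O(\delta)\Lambda$ to the sum in (18). For $0<j<k$, the definition of $\Theta$ gives
$$\psi(\theta_j)+\theta_j\bar\xi_j=\theta_j(y_j^2+\lambda\bar\xi_j)/\lambda,$$
so block $j$ contributes at most $(1+O(\delta))\Theta(y_j)\Delta/\lambda$. Since $\Theta$ is decreasing, (17) bounds the whole sum by $(1/\beta+O(\delta))\Lambda$. Hence
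$$\mathbb P_0(X=\infty)\ge c\,\varepsilon N^{-1/\beta-O(\delta)}.$$
Taking $\delta$ small proves the lemma. ∎

### 6.2 An exponential moment bound

Now let $\beta<1$. Choose $\eta\in(0,1/2)$ with $(1-\eta)(1+\eta)^{-2}>\beta$, and define
$$\Phi(x)=\frac{1-\eta}{(1+\eta)^2\lambda}\int_0^{\min\{x,\eta/4\}}\Theta(y)\,dy\qquad(0\le x\le\infty).$$
This function is nondecreasing, concave and subadditive. By (17),
$$\Phi(\infty)\ge(1+c)\Lambda. \tag{19}$$
We have $\Phi(\lambda)\le I$. Also $\Phi(\varphi(y))-\Phi(y)\le2\psi(0)$. For $y<\eta/4$ this follows from (17) and $\varphi(y)-y\le2y^2$, and otherwise the difference is zero. Therefore
$$\Phi\Big(\varphi\Big(\lambda+\sum_ix_i\Big)\Big)\le C+\sum_i\Phi(x_i). \tag{20}$$

Write $\mathbb E^{(j)}$ for expectation under the product law, restricted to the event that all branches involved have height at most $j$. There is no normalisation.

**Lemma 8.** For large $n$, $\mathbb E^{(H)}e^{\Phi(X(t))}\le3$. Moreover, for a random link and every $x\in[0,\infty]$,
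$$\mu\,\mathbb E^{(H)}e^{\Phi(\varphi(x+w))}\le(1-c\varepsilon)\,e^{\Phi(x)}.$$

*Proof.* Put $x_0=\log(1+\eta)/H$. Call a branch *light* if $X(t)<x_0$, and *heavy* otherwise. All descendant subtrees of a light branch are light. Since $\varphi(y)=y(1+\varphi(y))$, induction on the height shows that a light branch of height at most $H$ satisfies
$$X(t)\le(1+x_0)^H\lambda|t|\le(1+\eta)\lambda|t|,\qquad\text{and hence}\qquad\Phi(X(t))\le I|t|. \tag{21}$$
By (9), light branches contribute at most $2$ to $\mathbb E^{(H)}e^{\Phi(X(t))}$. For $0\le j\le H$, put
$$U_j=\mathbb E^{(j)}\big[e^{\Phi(X(t))};\ t\text{ heavy}\big].$$

*Step 1: one link.* We claim that, whenever $U_j\le1$,
$$\mu\,\mathbb E^{(j)}e^{\Phi(\varphi(x+w))}\le(1-2c_1\varepsilon+C_1U_j)\,e^{\Phi(x)}. \tag{22}$$
By (20) and independence, links with a heavy branch contribute at most $C_1U_je^{\Phi(x)}$.

Suppose all branches of the link are light. Then $w\le(1+\eta)\lambda\xi$ and $w\le\lambda+bx_0=o(1)$. If $x\ge\eta/4$, the value of $\Phi$ does not change, so the contribution is at most $\mu e^{\Phi(x)}$, and $1-\mu\asymp\varepsilon$. If $x<\eta/4$, then
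$$\varphi(x+w)-x=w+\frac{(x+w)^2}{1-x-w}\le(1+\eta)(w+x^2).$$
With $\theta=\Theta(x)$, concavity gives
$$\Phi(\varphi(x+w))-\Phi(x)\le(1-\eta)\,\theta\,(\xi+x^2/\lambda)=(1-\eta)\big(\theta\xi+\psi(\theta)\big).$$
By (9), the contribution divided by $e^{\Phi(x)}$ is at most
$$\exp\big((1-\eta)\psi(\theta)-\psi((1-\eta)\theta)\big)\le\exp\big(-\eta\,\psi((1-\eta)I)\big)\le1-2c_1\varepsilon.$$
Here we used that $\psi$ is decreasing, and (8). This proves (22).

*Step 2: first becoming heavy is rare.* Call a branch *minimal* if it is heavy, has height at most $H$, and all its child subtrees are light. For such a branch, (20) and (21) give
$$\Phi(X(t))\le C+I|t|,\qquad|t|\ge\frac{x_0}{4\lambda}\ge\frac{c\Lambda}{\varepsilon^2}.$$
By (9), minimal branches contribute at most $C\,\mathbb P_I(t\text{ is minimal})$ to any $U_j$.

Let $\tau$ be the $\mathbb P_I$-probability that some vertex of $t$ has a minimal descendant subtree. The size bound and (10) give $\tau=O(\varepsilon/\sqrt\Lambda)$. No proper descendant subtree of a minimal branch is minimal. Since $a_I=1/b$, decomposing at the root gives
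$$\tau=\mathbb P_I(t\text{ is minimal})+\tfrac1b\big(1-(1-\tau)^b\big).$$
Hence $\mathbb P_I(t\text{ is minimal})\le b\tau^2=o(\varepsilon^2)$.

*Step 3: induction on the height.* Let $j<H$. A heavy branch of height at most $j+1$ is either minimal or has a heavy child subtree. In the second case, the root and the other child subtrees form a link. The presence of the root and the choice of the heavy child give a factor $a_0b=\mu$. Thus, if $U_j\le1$, (22) gives
$$U_{j+1}\le o(\varepsilon^2)+(1-2c_1\varepsilon+C_1U_j)\,U_j,$$
uniformly in $j$. We may assume $c_1\varepsilon/C_1\le1$. Since $U_0=0$, induction yields $U_j\le c_1\varepsilon/C_1$ for all $j\le H$. Both assertions follow. ∎

If a value $x$ is passed through a whole edge decoration, the output $x'$ therefore satisfies
$$\mathbb E^{(H)}e^{\Phi(x')}\le\sum_{L\ge0}(1-\mu)(1-c\varepsilon)^Le^{\Phi(x)}\le Ce^{\Phi(x)}. \tag{23}$$

### 6.3 From trees to the whole giant

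A *pattern* is a rooted subtree of $K$, together with a set of further edges of $K$ whose initial vertices lie in that subtree. It defines a rooted tree in $\Gamma$. Take the decorated subtree, and add each further decorated edge with the last edge of its subdivided path removed.

**Lemma 9.** Fix $\beta<1$ and $i_0$. A.a.s., for every pattern with at most $i_0$ edges, its tree $T$ satisfies $\mathcal E_T(u)\ge\lambda\|u\|^2$ for all $u$ vanishing at the root.

*Proof.* Let $X^*$ be the sum of $X$ over the child subtrees of the root of $T$. Work up from the leaves, using (23) on edges, and (20) with Lemma 8 at kernel vertices. Independence gives $\mathbb E^{(H)}e^{\Phi(X^*)}\le C(i_0)$.

By (19), Markov's inequality and Lemma 4, the probability that $X^*=\infty$ while all heights are at most $H$ is $O(N^{-1-c})$. There are $O(N)$ patterns. Lemma 6(d) and (16) finish the proof. ∎

Fix a small $\delta>0$. Call an edge of $K$ *long* if its subdivided path has more than $\delta\Lambda/\varepsilon$ edges. Under the product law this has probability at most $N^{-c\delta}$. So the set $B$ of long edges a.a.s. has size $o(N)$.

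Apply Lemma 1 with parameter $\gamma/4$, and put $V_0=V(K)\setminus D$. Cheeger's inequality on $K-B-D$, followed by Cauchy–Schwarz along its subdivided edges, gives
$$\min_c\sum_{v\in V_0}(f(v)-c)^2\le A\,\mathcal E_\Gamma(f),\qquad A=\frac{32d}{\gamma^2}\cdot\frac{\delta\Lambda}\varepsilon.$$

If a component of $K[D]$ has $j$ vertices, at least $\gamma j$ edges leave it, and at most $\gamma j/4$ of those are not long. It is therefore incident with at least $\lceil\gamma j/2\rceil$ long edges. By Lemma 4, the probability that some connected $j$-set with $j_0\le j\le v(K)/2$ has this property is at most
$$CN\sum_{j\ge j_0}C^jN^{-c\delta\gamma j/2}=o(1)$$
for a large constant $j_0=j_0(\delta)$. So a.a.s. all components of $K[D]$ have bounded size.

Attach a spanning tree of each component of $K[D]$ to $V_0$ by one edge. This gives a spanning forest of $K$ with bounded trees rooted in $V_0$. Assign every remaining edge of $K$ to the tree containing its initial vertex. The resulting patterns have bounded size, and their trees form a spanning forest of $\Gamma$.

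By Lemma 9, this forest satisfies the eigenvalue hypothesis of Lemma 2(i). By Lemma 6(a) we may take $m=2\Lambda/I$, and $\nu$ is bounded in terms of $\delta$. Thus
$$mA\lambda=O(\delta),\qquad\nu m\lambda\to0,\qquad\lambda\to0.$$
Lemma 2(i) shows that a.a.s. $\lambda_2(\Gamma)$ and $2\operatorname{gap}(\Gamma)$ are at least $(1-O(\sqrt\delta))\beta^2\kappa^2/\Lambda^2$. Letting $\delta\downarrow0$ and then $\beta\uparrow1$ completes the proof of Theorem 2. ∎

## References

[ARY] L. Addario-Berry, B. Reed, C. Yap, *Diameters and mixing times for giant components of random graphs with given degrees*, arXiv:2605.16511.

[B] B. Bollobás, *The isoperimetric number of random regular graphs*, European J. Combin. 9 (1988).

[BK] S. Ben-Shimon, M. Krivelevich, *Vertex percolation on expander graphs*, European J. Combin. 30 (2009); arXiv:0710.2296.

[BKW] I. Benjamini, G. Kozma, N. Wormald, *The mixing time of the giant component of a random graph*, Random Structures Algorithms 45 (2014).

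[DK] S. Diskin, M. Krivelevich, *Expansion in supercritical random subgraphs of expanders and its consequences*, Random Structures Algorithms 65 (2024).

[DKKM] S. Diskin, M. Kang, M. Krivelevich, I. Markbreit, *Combinatorial properties of the giant under supercritical percolation*, arXiv:2611.24606.

[DKLP] J. Ding, J. H. Kim, E. Lubetzky, Y. Peres, *Anatomy of a young giant component in the random graph*, Random Structures Algorithms 39 (2011).

[DKM] S. Diskin, M. Krivelevich, I. Markbreit, *Supercritical site percolation on regular graphs*, arXiv:2603.19038.

[DLP] J. Ding, E. Lubetzky, Y. Peres, *Mixing time of near-critical random graphs*, Ann. Probab. 40 (2012).

[FR] N. Fountoulakis, B. Reed, *The evolution of the mixing rate of a simple random walk on the giant component of a random graph*, Random Structures Algorithms 33 (2008).

[GHW] C. Greenhill, F. B. Holt, N. Wormald, *Expansion properties of a random regular graph after random vertex deletions*, European J. Combin. 29 (2008); arXiv:math/0701863.

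[HLW] S. Hoory, N. Linial, A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. 43 (2006).

[HMT] M. Heydenreich, P. Müller, S. Terveer, *Return probability on Bienaymé–Galton–Watson trees and spectral asymptotics of sparse Erdős–Rényi random graphs*, arXiv:2603.00344.

[JL] S. Janson, M. Luczak, *A new approach to the giant component problem*, Random Structures Algorithms 34 (2009).

[KKM] O. Khorunzhiy, W. Kirsch, P. Müller, *Lifshitz tails for spectra of Erdős–Rényi random graphs*, Ann. Appl. Probab. 16 (2006).

[LPP] R. Lyons, R. Pemantle, Y. Peres, *Conceptual proofs of L log L criteria for mean behavior of branching processes*, Ann. Probab. 23 (1995).

[MP] B. Monien, R. Preis, *Upper bounds on the bisection width of 3- and 4-regular graphs*, J. Discrete Algorithms 4 (2006).

[R] O. Riordan, *The phase transition in the configuration model*, Combin. Probab. Comput. 21 (2012); arXiv:1104.0613.
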